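\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\ICG}{\mathrm{ICG}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ii}{\mathrm i}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newenvironment{proof}{\par\noindent\textbf{Proof. }}{\hfill$\square$\par\bigskip\par}

\title{\bf A short proof of the characterization of circulant graphs having perfect state transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph with adjacency matrix $A$ has {\it perfect state transfer}
(PST) if, for some $\tau>0$, an off-diagonal entry of
$\exp(\ii A\tau)$ has modulus one. Ba\v si\'c determined the sets of
divisors $D$ for which the integral circulant graph $\ICG_n(D)$ has
PST. We give a short, self-contained proof of his theorem. Write the
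indicator function of the symbol as an integer combination of
indicator functions of subgroups of $\Z_n$, and let $a_k$ be the
coefficient of the subgroup of order $k$. Then PST occurs at time
$\tau$ exactly when $\exp(2\ii\tau a_2)=-1$ and
$\exp(\ii\tau ka_k)=1$ for all $k\geq 3$. The theorem follows by
looking at the largest $k\geq3$, if there is one, with $4\nmid k$ and
$a_k\neq0$. The argument treats all $n$ at once and does not assume
connectedness. It also gives the transfer times, the perfect quantum
communication distance and the form of the spectrum.
\end{abstract}

\begin{description}
\item[] {\it AMS Subj. Class.}: 05C50, 05C25, 81P45
\item[] {\it Keywords:} Perfect state transfer; Circulant graphs; Integral graphs; Quantum spin networks.
\end{description}

\section{Introduction}

A network of interacting qubits can carry a quantum state from one
site to another without external control. In the XY model with equal
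couplings \cite{christandl}, the qubits are the vertices of a graph
$G$, and a single excitation evolves under the unitary matrix
$F(t)=\exp(\ii At)$, where $A$ is the adjacency matrix of $G$. The
graph has {\it perfect state transfer} (PST) between distinct vertices
$u$ and $v$ at time $\tau>0$ if $|F(\tau)_{uv}|=1$.

Saxena, Severini and Shparlinski \cite{saxena} showed that a circulant
graph with PST has only integer eigenvalues. Ba\v si\'c, Petkovi\'c
and Stevanovi\'c \cite{bps} found a criterion for PST in terms of the
powers of $2$ dividing the differences of consecutive eigenvalues, and
Petkovi\'c and Ba\v si\'c \cite{petkovic} excluded the connected
graphs of order $n\equiv 2\pmod 4$, $n>2$. Building on these results,
Ba\v si\'c \cite[Theorem 22]{basic} described all integral circulant
graphs with PST, which answered a question of Angeles-Canul et al.\
\cite{angeles}. His proof determines when a Ramanujan sum is odd,
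deduces parity lemmas for the eigenvalues, and applies them to
auxiliary graphs of orders $n$ and $n/2$.

Tan, Feng and Cao \cite{tan} extended the eigenvalue criterion and the
exclusion of $n\equiv2\pmod4$ to all abelian groups, with simpler
proofs. The only other proof of the full characterization that we know
is due to \'Arnad\'ottir and Godsil \cite{arnadottir}, and covers all
abelian groups with a cyclic Sylow $2$-subgroup. It uses the
self-duality of an association scheme, signed Cayley graphs, a theorem
on PST in graph products, and a reduction to groups of order $4m$ with
$m$ odd.

Our proof expands the symbol of the graph in terms of subgroups. This
expansion is not new. The connection between integral Cayley graphs
and Boolean combinations of subgroups appears in
\cite{klotz,alperin}, and the resulting eigenvalue formula
(Lemma~\ref{lem:eig}) is equivalent to the classical divisor formula
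for Ramanujan sums \cite[Theorem 271]{hardy}. The closest earlier
argument is that of Wang \cite[Lemma 3.4]{wang}, who uses the same
coefficients and an induction on their parity to prove an auxiliary
characterization of the complete graphs of odd order. For the
classification of PST on dihedral groups, that paper goes on to invoke
Ba\v si\'c's parity lemmas. A change of basis in a similar spirit was
used for the Johnson scheme by Vinet and Zhan \cite{vinet}.

What we add is the observation that, in these coefficients, the
condition for PST splits into one equation for each coefficient, after
which a single extremal coefficient decides the question. No Ramanujan
sums, parity lemmas or auxiliary graphs are needed. Section 2 computes
the eigenvalues, Section 3 derives the equations, and Section 4 proves
the characterization. The whole argument consists of Lemmas
\ref{lem:eig}--\ref{lem:split} and Theorem \ref{thm:orders}, and it
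relies on none of the results quoted above. Theorem \ref{thm:main}
restates the outcome in the notation of \cite{basic}.

\section{Integral circulant graphs}

Throughout, $\N=\{1,2,\ldots\}$, $n\geq2$ and
$\omega_n=\exp(2\pi\ii/n)$. Let $S\subseteq\Z_n\setminus\{0\}$ satisfy
$S=-S$. In the {\it circulant graph} $G(n;S)$ with {\it symbol} $S$,
two vertices $u,v\in\Z_n$ are adjacent when $u-v\in S$. The vectors
$(\omega_n^{ju})_{u\in\Z_n}$, $1\leq j\leq n$, form an orthogonal basis
of eigenvectors, with eigenvalues
\begin{equation}\label{eq:eig}
\lambda_j=\sum_{x\in S}\omega_n^{jx}.
\end{equation}
We use this formula for all $j\in\Z$, so that
$\lambda_{j+n}=\lambda_j=\lambda_{-j}$.

For a set $D$ of positive divisors of $n$ with $n\notin D$, the
{\it integral circulant graph} $\ICG_n(D)$ is the circulant graph with
symbol $S=\{x\in\Z_n : \gcd(x,n)\in D\}$. The name comes from the
theorem of So \cite{so} that these are exactly the circulant graphs
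whose eigenvalues are all integers. We do not require $\ICG_n(D)$ to
be connected.

It is convenient to describe $S$ by the orders
$\ord(x)=n/\gcd(x,n)$ of its elements. For $k\in\N$ put
$$
f(k)=\begin{cases}
1, & \text{if $k\mid n$ and $n/k\in D$},\\
0, & \text{otherwise}.
\end{cases}
$$
Then $x\mapsto f(\ord(x))$ is the indicator function $\mathbf 1_S$ of
$S$. Set $a_k=0$ for $k\nmid n$ and, going through the divisors $k$ of
$n$ in decreasing order, set $a_k=f(k)-a_{2k}-a_{3k}-\cdots$. The
$a_k$ are integers, only finitely many are nonzero, and
\begin{equation}\label{eq:coef}
f(k)=a_k+a_{2k}+a_{3k}+\cdots\qquad\text{for all } k\in\N,
\end{equation}
both sides being zero when $k\nmid n$.

\begin{lem}\label{lem:eig}
The eigenvalues of $\ICG_n(D)$ satisfy
$\lambda_j=\sum_{k\mid j}ka_k$ for all $j\in\N$.
\end{lem}

\begin{proof}
For $k\mid n$, let $H_k$ be the subgroup of $\Z_n$ of order $k$. It
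contains $x$ exactly when $k$ is a multiple of $\ord(x)$, so
(\ref{eq:coef}) gives
$\mathbf 1_S=\sum_{k\mid n}a_k\mathbf 1_{H_k}$. The geometric sum
$\sum_{x\in H_k}\omega_n^{jx}=\sum_{t=0}^{k-1}\omega_k^{jt}$ equals
$k$ if $k\mid j$ and $0$ otherwise. Now apply (\ref{eq:eig}).
\end{proof}

\section{Perfect state transfer}

The following criterion is standard (compare \cite{bps,tan}). We
include its proof.

\begin{lem}\label{lem:phase}
$G(n;S)$ has PST at time $\tau$ if and only if
\begin{equation}\label{eq:phase}
\exp\bigl(\ii\tau(\lambda_j-\lambda_1)\bigr)=(-1)^{j-1}
\qquad\text{for all } j\in\N.
\end{equation}
In that case $n$ is even, and the transfer takes place exactly between
the vertices that differ by $n/2$.
\end{lem}

\begin{proof}
Let $u\neq v$ be vertices and put $z=\omega_n^{u-v}\neq1$. By the
spectral decomposition,
$$
F(\tau)_{uv}=\frac1n\sum_{j=1}^{n}\exp(\ii\tau\lambda_j)\,z^j .
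$$
An average of complex numbers of modulus one has modulus one exactly
when they are all equal. As the terms have period $n$ in $j$, PST
between $u$ and $v$ at time $\tau$ is equivalent to
$$
\exp\bigl(\ii\tau(\lambda_j-\lambda_1)\bigr)=z^{1-j}
\qquad\text{for all } j\in\Z.
$$
If this holds, then $j=-1$ gives $z^2=1$. Hence $z=-1$, that is,
$u-v=n/2$, and (\ref{eq:phase}) follows. Conversely, (\ref{eq:phase})
with $j=n+1$ shows that $n$ is even, and then all terms of the average
are equal when $u-v=n/2$.
\end{proof}

In terms of the coefficients $a_k$, the equations (\ref{eq:phase})
separate.

\begin{lem}\label{lem:split}
$\ICG_n(D)$ has PST at time $\tau$ if and only if
\begin{equation}\label{eq:split}
\exp(2\ii\tau a_2)=-1\qquad\text{and}\qquad
\exp(\ii\tau ka_k)=1\quad\text{for all } k\geq3.
\end{equation}
\end{lem}

\begin{proof}
Put $y_k=\exp(\ii\tau ka_k)$. By Lemma \ref{lem:eig}, condition
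(\ref{eq:phase}) reads
$$
\prod_{k\mid j,\ k\geq2}y_k=(-1)^{j-1},\qquad j=2,3,\ldots
$$
The equation with index $j$ determines $y_j$ from
$y_2,\ldots,y_{j-1}$, so this system has at most one solution in
nonzero complex numbers. Clearly $y_2=-1$, $y_3=y_4=\cdots=1$ is a
solution.
\end{proof}

\section{Integral circulant graphs having PST}

\subsection{The orders of the elements of the symbol}

Subtracting (\ref{eq:coef}) for $2k$ from (\ref{eq:coef}) for $k$
gives
\begin{equation}\label{eq:diff}
f(k)-f(2k)=a_k+a_{3k}+a_{5k}+\cdots\qquad\text{for all } k\in\N.
\end{equation}
Let
$$
K=\{k\in\N : k\geq3,\ 4\nmid k\}.
$$
Whenever $4\nmid k$, the indices $3k,5k,\ldots$ in (\ref{eq:diff}) all
belong to $K$.

\begin{thm}\label{thm:orders}
$\ICG_n(D)$ has PST if and only if
\begin{equation}\label{eq:orders}
f(2)\neq f(4)\qquad\text{and}\qquad f(k)=f(2k)\quad\text{for all } k\in K.
\end{equation}
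The transfer times are then the positive odd multiples of $\pi/2$.
\end{thm}

\begin{proof}
{\bf Case 1.} $a_k\neq0$ for some $k\in K$. Take the largest such $k$.
By (\ref{eq:diff}) we have $f(k)-f(2k)=a_k\neq0$. Thus
(\ref{eq:orders}) fails, and $a_k=\pm1$ because $f$ takes only the
values $0$ and $1$. If there were PST at time $\tau$, Lemma
\ref{lem:split} would give $2\tau a_2=p\pi$ and $\tau ka_k=2q\pi$ with
integers $p,q$ and $p$ odd. Eliminating $\tau$, we get
$$
p\,a_k\,k=4q\,a_2 .
$$
This is impossible, since $pa_k$ is odd and $4\nmid k$. So there is no
PST.

\smallskip\noindent
{\bf Case 2.} $a_k=0$ for all $k\in K$. By (\ref{eq:diff}) we have
$f(k)=f(2k)$ for all $k\in K$, and $a_2=f(2)-f(4)$. If $f(2)=f(4)$,
then (\ref{eq:orders}) fails, and $a_2=0$ rules out PST by Lemma
\ref{lem:split}. If $f(2)\neq f(4)$, then (\ref{eq:orders}) holds and
$a_2=\pm1$. The first equation in (\ref{eq:split}) now says that
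$\tau$ is an odd multiple of $\pi/2$. Every such $\tau$ satisfies the
remaining equations, because for each $k\geq3$ either $4\mid k$ or
$a_k=0$.
\end{proof}

\subsection{Perfect quantum distance, spectrum and the sets of divisors}

The {\it perfect quantum communication distance} is the distance in
the graph between two vertices joined by PST. These vertices differ by
$n/2$, and by Theorem \ref{thm:orders} exactly one of $n/2$ and $n/4$
belongs to $D$. So the distance is one in the first case and two in
the second. This, and the following description of the spectrum, were
first obtained in \cite{basic}.

\begin{cor}
Let $\ICG_n(D)$ have PST.
\begin{itemize}
\item[{\bf i)}] If $n/2\in D$, then $\lambda_j=-1$ for odd $j$ and
$\lambda_j\equiv1\pmod4$ for even $j$.
\item[{\bf ii)}] If $n/4\in D$, then $\lambda_j=0$ for odd $j$ and
$\lambda_j\equiv2\pmod4$ for even $j$.
\end{itemize}
\end{cor}

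\begin{proof}
We are in Case 2 above, so Lemma \ref{lem:eig} gives $\lambda_j=a_1$
for odd $j$ and $\lambda_j\equiv a_1+2a_2\pmod 4$ for even $j$. Since
$f(1)=0$, equation (\ref{eq:diff}) gives $a_1=-f(2)$ and
$a_2=f(2)-f(4)$. Thus $(a_1,a_2)$ is $(-1,1)$ in i) and $(0,-1)$
in ii).
\end{proof}

It remains to write (\ref{eq:orders}) in terms of $D$. As in
\cite{basic}, let $D_i$ be the set of $d\in D$ for which $n/d$ is
$2^i$ times an odd number, and put
$$
D_1^*=D_1\setminus\{n/2\},\qquad D_2^*=D_2\setminus\{n/4\},\qquad
\widetilde{D_3}=\bigcup_{i\geq3}D_i .
$$
For a set $E$ of integers, $cE$ denotes $\{cd : d\in E\}$.

\begin{thm}[Ba\v si\'c \cite{basic}]\label{thm:main}
If $4\mid n$, then $\ICG_n(D)$ has PST if and only if
$D_1^*=2D_2^*$, $D_0=4D_2^*$ and exactly one of $n/2$ and $n/4$
belongs to $D$; that is, if and only if
$$
D=\widetilde{D_3}\cup D_2^*\cup 2D_2^*\cup 4D_2^*\cup\{n/2^e\}
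\qquad\text{for some } e\in\{1,2\}.
$$
If $4\nmid n$, then $\ICG_n(D)$ has PST if and only if $n$ is even and
$D=\{n/2\}$.
\end{thm}

\begin{proof}
The set $K$ consists of the numbers $r$ and $2r$ with $r\geq3$ odd.
Hence (\ref{eq:orders}) says that
\begin{equation}\label{eq:three}
f(2)\neq f(4)\qquad\text{and}\qquad
f(r)=f(2r)=f(4r)\quad\text{for all odd } r\geq3.
\end{equation}
Let $4\mid n$. The first condition says that $D$ contains exactly one
of $n/2$ and $n/4$. The sets $D_0$, $D_1^*$ and $D_2^*$ consist of the
elements of $D$ of the form $n/r$, $n/(2r)$ and $n/(4r)$,
respectively, with $r\geq3$ odd. So the second condition says that
$D_1^*=2D_2^*$ and $D_0=4D_2^*$.

Let $4\nmid n$. Then $f$ vanishes on the multiples of $4$, and
(\ref{eq:three}) says that $f(2)=1$ and $f$ vanishes elsewhere. This
means that $n$ is even and $D=\{n/2\}$.
\end{proof}

The graph $\ICG_n(\{n/2\})$ is a perfect matching. Therefore every
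connected integral circulant graph with PST, other than $K_2$, has
order divisible by $4$. This is the form in which the theorem appears
in \cite{basic}, where all graphs are connected and the exception
$K_2$ is left implicit.

\section{Conclusion}

Ba\v si\'c's characterization follows from two triangular systems, the
one that defines the $a_k$ and the one solved in Lemma
\ref{lem:split}, together with the choice of a largest index.

The form (\ref{eq:three}) also makes the graphs easy to count. For
$4\mid n$, the values of $f$ at the divisors of $n$ that are multiples
of $4$ can be chosen freely, and they determine all other values.
Hence exactly
$$
2^{\sigma_0(n/4)}
$$
sets $D$ give a graph with PST, connected or not, where $\sigma_0$
counts positive divisors. For $8\mid n$ the exponent equals
$\sigma_0(n/8)+\sigma_0(m)$, where $m$ is the odd part of $n$. The
formula displayed in the arXiv version of \cite{basic} has the product
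of these two numbers in place of their sum.

Finally, Lemmas \ref{lem:eig}--\ref{lem:split} do not depend on $f$
taking only the values $0$ and $1$. Their proofs apply when each pair
$u\neq v$ is coupled with an arbitrary real weight $f(\ord(u-v))$.
Such a network thus has PST at time $\tau$ if and only if $n$ is even
and
$$
f(r)=\frac{\pi}{\tau}\sum_{k:\ r\mid k\mid n}\frac{c_k}{k}
\qquad\text{for all } r\mid n,\ r\geq2,
$$
where $c_2$ is an odd integer and the $c_k$ with $k\geq3$ are even
integers. Indeed, this is (\ref{eq:coef}) and (\ref{eq:split}) with
$c_k=\tau ka_k/\pi$. It complements the eigenvalue criterion for
weighted circulant graphs in \cite{weighted} with an explicit list of
the weights.

\end{document}
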